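\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\BM}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdim}{\overline{\dim}_B}

\begin{document}

\title{Metric universality of the Banach--Mazur compactum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact metric space of upper box dimension less than $\frac{n-1}{2}$ embeds isometrically, after rescaling, into the $n$-dimensional Banach--Mazur compactum, and that this threshold is best possible. In particular, the planar compactum contains a rescaled copy of every finite metric space, which answers a question of Kobos and Swanepoel. For each space of finite box dimension, no rescaling is needed once $n$ is large enough.
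\end{abstract}
\maketitle

\section{Introduction}

For origin-symmetric convex bodies $K,L\subseteq\R^n$, let $r(K,L)$ be the least $r>0$ with $L\subseteq rK$. The \emph{Banach--Mazur distance} between $K$ and $L$, or between the normed spaces with these unit balls, is
\[d_{BM}(K,L)=\min_T\ r(K,TL)\,r(TL,K),\]
where $T$ runs over the invertible linear operators. The linear equivalence classes of such bodies, with the metric $\log d_{BM}$, form the \emph{Banach--Mazur compactum} $\BM_n$. By allowing translations one obtains the compactum $\CC_n$ of affine classes of all convex bodies in $\R^n$, which contains $\BM_n$ isometrically. We refer to the monograph \cite{tomczak} and the recent survey \cite{survey} for background.

The size of $\BM_n$ is fairly well understood. Its diameter was estimated by Gluskin \cite{gluskin}, and its covering numbers by Bronshtein \cite{bronshtein} in fixed dimension and by Pisier \cite{pisier} at fixed distance. Much less is known about which metric spaces actually occur inside it. To exhibit one, all the mutual distances in a family of bodies have to be found exactly, and even a single distance can be hard to compute (see for example \cite{kobosvarivoda}).

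Kobos and Swanepoel \cite{ks} constructed arbitrarily large equilateral sets in $\BM_2$. Grundbacher and Kobos \cite{gk} lifted them to all dimensions, and also embedded $\BM_2$ isometrically into $\CC_3$. The paper \cite{ks} ends with a much more general question: does the Banach--Mazur compactum contain \emph{every} finite metric space, once the distances are scaled down? For the Gromov--Hausdorff space the analogous statement is known \cite{iit}, and Fukano \cite{fukano} has recently extended it to all compact metric spaces. Such an extension is impossible for $\BM_n$, whose subsets inherit the bounds on its covering numbers.

We answer the question affirmatively, and we determine how far the universality extends beyond finite spaces. For a compact metric space $M$, let $N(M,\eps)$ be the least number of sets of diameter at most $\eps$ that cover $M$. The \emph{upper box dimension} of $M$ is
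\[\bdim M=\limsup_{\eps\to0^+}\frac{\log N(M,\eps)}{\log(1/\eps)}.\]
Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$ and let $(M,\rho)$ be a compact metric space.
\begin{enumerate}
\item[(a)] If $\bdim M<\frac{n-1}{2}$ and $\U\subseteq\BM_n$ is non-empty and open, then $(M,\lambda\rho)$ embeds isometrically into $\U$ for all sufficiently small $\lambda>0$.
\item[(b)] Suppose that $\bdim M>\frac{n-1}{2}$, or only that $\eps^{\frac{n-1}{2}}N(M,\eps)$ is unbounded as $\eps\to0^+$. Then for every $\eta>0$ there is a metric $\rho'$ with $\rho\le\rho'\le(1+\eta)\rho$ such that $(M,\lambda\rho')$ does not embed isometrically into $\CC_n$ for any $\lambda>0$.
\end{enumerate}
\end{theorem}

Finite spaces have dimension zero, so each of them occurs, after rescaling, in every open subset of the planar compactum. Likewise, every compact connected Riemannian manifold of dimension $k$ occurs in $\BM_{2k+2}$. Part (b) shows that the threshold $\frac{n-1}{2}$ is sharp in a strong sense: there are counterexamples arbitrarily close to every space of larger dimension.

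In a fixed dimension the rescaling is unavoidable, since $\BM_n$ is bounded. It can be dispensed with if the dimension is allowed to grow.

\begin{theorem}\label{unscaled}
For a compact metric space $(M,\rho)$ the following are equivalent.
\begin{enumerate}
\item[(i)] The upper box dimension of $M$ is finite.
\item[(ii)] For every metric $\rho'$ bi-Lipschitz equivalent to $\rho$, the space $(M,\rho')$ embeds isometrically into $\BM_n$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

For finite spaces we obtain estimates of the correct order in both regimes. Let $m_n(\eps)$ be the largest $m$ such that every metric space with $m$ points and diameter at most $\eps$ embeds isometrically into $\BM_n$.

\begin{theorem}\label{finite}
\leavevmode
\begin{enumerate}
\item[(a)] For every $n\ge2$ there are $c,C>0$ such that, for all sufficiently small $\eps>0$,
\[c\,\eps^{-\frac{n-1}{2}}\le m_n(\eps)\le C\eps^{-\frac{n-1}{2}}.\]
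\item[(b)] For every $\eps>0$ there are $c,C>0$ such that $e^{cn}\le m_n(\eps)\le e^{Cn}$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

The proofs are given in Section~\ref{proofs}. As in \cite{ks}, we construct bodies for which the identity operator realizes the Banach--Mazur distance. Here, however, it has to do so for prescribed distances, and on infinitely many scales at once. We first represent the points of $M$ by functions of $n-1$ variables with Lipschitz gradients. Many copies of such a function are then placed, with both signs, on the boundary of a body without non-trivial symmetries, so that any small linear perturbation does worse on some pair of copies. To remove the rescaling we magnify the distances by tensor powers, and restore the optimality of the identity by a random construction in the spirit of \cite{gluskin}. The negative results come from counting graphs, a standard device in the theory of metric embeddings (see \cite{bourgain}).

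Throughout the paper $|x|$ is the Euclidean norm, $\B_n$ is the Euclidean unit ball of $\R^n$ and $\|T\|$ is the Euclidean operator norm. The oscillation of a function, denoted by $\osc$, is its maximum minus its minimum.

\section{Proofs of the main results}\label{proofs}

Fix $n\ge2$ and write $q=n-1$ and $Q=[0,1]^q$. Let $\F$ be the set of $C^1$ functions $f:\R^q\to\R$ that vanish outside $Q$ and have a $1$-Lipschitz gradient. We equip $\F$ with the uniform distance $\|f-g\|_\infty$. We begin by finding a copy of $\F$ in the compactum.

\begin{lemma}\label{lemrigid}
Let $\U\subseteq\BM_n$ be non-empty and open. There are $\lambda_0>0$ and symmetric convex bodies $K_f$, $f\in\F$, with classes in $\U$, such that for all $f,g\in\F$ we have
\[\log r(K_f,K_g)=\tfrac12\lambda_0\|f-g\|_\infty,\qquad \log d_{BM}(K_f,K_g)=\lambda_0\|f-g\|_\infty.\]
\end{lemma}

\begin{proof}
We first choose a smooth body in $\U$ whose only linear symmetries are $\pm I$. Take a polytope in $\U$ with vertices $\pm v_1,\dots,\pm v_m$, where $m>n$, and let $V$ be the matrix with columns $v_i$. A symmetry $S$ satisfies $SV=V\Pi$ for a signed permutation matrix $\Pi$, so $\Pi$ preserves the row space of $V$. Only scalar matrices preserve all $n$-dimensional subspaces of $\R^m$. Hence, for $\Pi\ne\pm I$, this condition confines $V$ to a proper algebraic set. After a small perturbation the polytope therefore has no symmetries other than $\pm I$.

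Approximate this polytope by a symmetric body $K$ in $\U$ whose support function $h$ is smooth away from $0$, with $D^2h(u)$ positive definite on $u^\perp$ for all $u\neq0$ (see \cite[Section~3.4]{schneider}). If the approximation is close, then by compactness every symmetry of $K$ is close to $I$ or $-I$. Those close to $I$ form a group, which is trivial because $GL_n(\R)$ has no small subgroups. Thus $K$ has the required property.

For a unit vector $u$ and a matrix $A$ put
\[\ell_u(A)=\frac{\langle\nabla h(u),Au\rangle}{h(u)}.\]
If $\ell_u(A)=a$ for all $u$, then $h(e^{t(A-aI)}u)$ does not depend on $t$. The transposes of the matrices $e^{t(A-aI)}$ are then symmetries of $K$, so $A=aI$. By compactness there is $\kappa>0$ such that $\osc_u\ell_u(A)\ge3\kappa\|A\|$ whenever $\tr A=0$.

Choose two finite families $\mathcal P^+$ and $\mathcal P^-$ of small closed spherical caps, so that all these caps and their antipodes are pairwise disjoint, and the centres of each family form a fine net of the sphere. The map $u\mapsto\ell_u$ is uniformly continuous. We can therefore arrange that, whenever $W^+$ and $W^-$ consist of one point from each cap of $\mathcal P^+$ and $\mathcal P^-$ respectively,
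\begin{equation}\label{gap}
\max_{u\in W^\pm}\ell_u(A)-\min_{u\in W^\mp}\ell_u(A)\ge\kappa\|A\|\qquad\text{if }\tr A=0.
\end{equation}

For each cap $P$ fix a diffeomorphism $\psi_P$ from its interior onto $\R^q$. Given $f\in\F$, let $F_f$ be the even function on the sphere that equals $\pm f\circ\psi_P$ inside each $P\in\mathcal P^\pm$, and vanishes off the interiors of the caps and their antipodes. Extend it homogeneously with degree $0$, and for $\lambda>0$ put
\[h_f=h\exp(\lambda F_f/2).\]
On the shell $\frac12\le|u|\le2$, the function $F_f$, its gradient and the Lipschitz constant of its gradient are bounded independently of $f$. Hence $D^2h_f=D^2h+O(\lambda)$ almost everywhere on the shell. Moreover, $D^2h_f(u)u=0$ by homogeneity. For small $\lambda$ it follows that $D^2h_f$ is positive semidefinite almost everywhere. So $h_f$ is convex on segments avoiding $0$, and by continuity on all segments. It is thus the support function of a symmetric body $K_f$, whose class lies in $\U$ when $\lambda$ is small.

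Let $f,g\in\F$ and $\Delta=\|f-g\|_\infty$. The function $F_f-F_g$ has maximum $\Delta$ and minimum $-\Delta$. This gives $\log r(K_f,K_g)=\lambda\Delta/2$, and also $\log d_{BM}(K_f,K_g)\le\lambda\Delta$. For the reverse inequality we use
\begin{equation}\label{osc}
\log d_{BM}(K_f,K_g)=\min_S\ \osc_{|u|=1}\bigl(\log h_f(Su)-\log h_g(u)\bigr).
\end{equation}
Let $S$ be a minimizer with $|\det S|=1$. The oscillation of $\log h(Su)-\log h(u)$ is $O(\lambda)$. Such matrices $S$ form a bounded set, and their limit points as $\lambda\to0$ satisfy $h\circ S=h$. Hence $S$ approaches $\{\pm I\}$, uniformly in $f$ and $g$. Multiplying by a scalar, we may write $S=I+A$, where $\tr A=0$ and $\|A\|\to0$ uniformly as $\lambda\to0$.

Since $\nabla\log h_f=\nabla\log h+O(\lambda)$ on the shell, for unit vectors $u$ we have
\[\log h_f(u+Au)=\log h_f(u)+\ell_u(A)+O\bigl((\lambda+\|A\|)\|A\|\bigr).\]
Take $z\in Q$ with $|f(z)-g(z)|=\Delta$, and let $W^\pm=\{\psi_P^{-1}(z):P\in\mathcal P^\pm\}$. The function $\log h_f-\log h_g$ equals $\lambda\Delta/2$ on one of these two sets and $-\lambda\Delta/2$ on the other. By \eqref{gap}, the oscillation in \eqref{osc} is at least
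\[\lambda\Delta+\bigl(\kappa-O(\lambda+\|A\|)\bigr)\|A\|.\]
For a sufficiently small $\lambda=\lambda_0$, independent of $f$ and $g$, this is at least $\lambda_0\Delta$.
\end{proof}

To embed a metric space into $\F$ we combine the Kuratowski embedding $x\mapsto\rho(x,\cdot)$ with Whitney's extension theorem.

\begin{lemma}\label{lemwhitney}
There is $c_n>0$ with the following property. Let $(M,\rho)$ be a metric space, and suppose that there are points $z_x\in[\frac13,\frac23]^q$, $x\in M$, with
\[\rho(x,y)\le c_n|z_x-z_y|^2\qquad\text{for all }x,y\in M.\]
Then $M$ embeds isometrically into $\F$.
\end{lemma}

\begin{proof}
We use Whitney's theorem in the case of vanishing first derivatives \cite[Chapter~VI, Theorem~4]{stein}. For every closed $Z\subseteq\R^q$ it provides a linear extension operator $E$ with the following property. If $a:Z\to\R$ satisfies $|a|\le L$ and $|a(z)-a(z')|\le L|z-z'|^2$, then $Ea$ is $C^1$ and its gradient is $C_qL$-Lipschitz, where $C_q$ depends only on $q$. Outside $Z$ the operator has the form $Ea=\sum_i a(p_i)\varphi_i$ with $p_i\in Z$, $\varphi_i\ge0$ and $\sum_i\varphi_i\le1$. In particular, $E$ preserves the uniform norm.

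Let $Z$ be the union of $\R^q\setminus(0,1)^q$ and the closure of $\{z_y:y\in M\}$. For $x\in M$ put $a_x(z_y)=\rho(x,y)$. Then
\[|a_x(z_y)-a_x(z_{y'})|\le\rho(y,y')\le c_n|z_y-z_{y'}|^2,\]
so $a_x$ extends continuously to the closure. Put $a_x=0$ on the rest of $Z$. The two parts of $Z$ are at distance at least $\frac13$, and $\diam M\le qc_n/9$. Hence $a_x$ satisfies the above conditions with $L=qc_n$. For $c_n=1/(qC_q)$ we get $Ea_x\in\F$, and
\[\|Ea_x-Ea_{x'}\|_\infty=\sup_{y\in M}|\rho(x,y)-\rho(x',y)|=\rho(x,x').\qedhere\]
\end{proof}

The next lemma is where the box dimension enters. It follows from known results on H\"older parametrizations (see Balka and Keleti \cite{balka}, and also \cite{balogh}). We include the short proof.

\begin{lemma}\label{lemholder}
Let $(M,\rho)$ be compact with $\bdim M<q/2$. Then there are $L>0$ and points $z_x\in[\frac13,\frac23]^q$ such that $\rho(x,y)\le L|z_x-z_y|^2$ for all $x,y\in M$.
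\end{lemma}

\begin{proof}
We may assume that $\diam M\le1$. Fix $t$ with $\bdim M<t<q/2$. For $j\ge0$ choose a $4^{-j}$-net $M_j$ of $M$ so that $M_0$ is a single point and $\sum_j4^{-jt}\,\#M_j<\infty$. Give each point of $M_{j+1}$ a parent in $M_j$ at distance at most $4^{-j}$. This makes the disjoint union of the nets into a tree. Order each $M_j$ linearly so that the parent maps are non-decreasing.

For $x\in M$, the nodes $p\in M_j$ with $\rho(p,x)\le\frac434^{-j}$ form an infinite subtree. By K\"onig's lemma it contains an infinite branch $(p_j(x))_{j\ge0}$. Put
\[\tau(x)=\sum_{j\ge0}4^{-jt}\,\#\{p\in M_j:p<p_j(x)\}.\]
Suppose that the branches of $x\ne y$ first differ at level $j$, with $p_j(x)<p_j(y)$. Then $p_i(x)\le p_i(y)$ for all $i$, so $\tau(y)-\tau(x)\ge4^{-jt}$. On the other hand, $\rho(x,y)\le\frac834^{-(j-1)}$. After normalizing $\tau$ we obtain a map $\tau:M\to[0,1)$ with $\rho(x,y)^t\le C|\tau(x)-\tau(y)|$.

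Choose an integer $b\ge2$ with $(2b)^{2t}\le b^q$. Expand $\tau(x)$ in base $b^q$, regard its digits as vectors $a_i(x)\in\{0,\dots,b-1\}^q$, and put
\[z_x=\sum_{i\ge1}2a_i(x)(2b)^{-i}\in Q.\]
If the expansions for $x$ and $y$ first differ at place $i$, then $|z_x-z_y|\ge(2b)^{-i}$. Therefore
\[|\tau(x)-\tau(y)|\le b^{-q(i-1)}\le b^q|z_x-z_y|^{2t}.\]
It remains to take $t$-th roots and to shrink $Q$ onto $[\frac13,\frac23]^q$.
\end{proof}

For the negative results we need one more fact. Bronshtein \cite{bronshtein} proved that, for small $\eps$, the compact convex subsets of $\B_n$ have an $\eps$-net of size $\exp(C\eps^{-q/2})$ in the Hausdorff distance $d_H$, where $C$ depends on $n$. By John's theorem every class in $\CC_n$ has a representative between $\frac1n\B_n$ and $\B_n$. Two such representatives satisfy $d_{BM}\le(1+nd_H)^2$. Hence, with another constant $C$,
\begin{equation}\label{entropy}
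N(\CC_n,\eps)\le\exp(C\eps^{-q/2})\qquad\text{for }0<\eps<1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{lemwhitney} and \ref{lemholder}, under the assumption of (a) the space $(M,\mu\rho)$ embeds isometrically into $\F$ for every $0<\mu\le c_n/L$. Part (a) now follows from Lemma~\ref{lemrigid}.

For part (b), let $\Sigma$ be the set of pseudometrics $\sigma$ on $M$ with $\sigma\le\eta\rho$. It is convex, and it is compact in the uniform distance. For $j\ge1$ let $\Sigma_{n,j}$ consist of those $\sigma\in\Sigma$ for which $(M,\lambda(\rho+\sigma))$ embeds isometrically into $\CC_n$ for some $\lambda\in[\frac1j,j]$. Since $\CC_n$ is compact, the Arzel\`a--Ascoli theorem shows that $\Sigma_{n,j}$ is closed. By Baire's theorem it suffices to prove that it has empty interior in $\Sigma$.

Suppose that $\sigma_0$ is an interior point. Then there is $t\in(0,1)$ such that $(1-t)\sigma_0+t\sigma\in\Sigma_{n,j}$ for all $\sigma\in\Sigma$. Let $\eps>0$ be small and let $x_1,\dots,x_m$ be a maximal set with mutual distances at least $\eps$, so that $m\ge N(M,2\eps)$. Put $b_i(x)=\max\{0,\frac\eps2-\rho(x,x_i)\}$. For a graph $G$ on $\{1,\dots,m\}$ define
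\[\sigma_G(x,y)=\frac\eta2\max_f|f(x)-f(y)|,\]
where $f$ runs over all the functions $b_i$, and over the differences $b_i-b_l$ for which $il$ is an edge of $G$. These functions are $2$-Lipschitz, so $\sigma_G\in\Sigma$. For $i\ne l$, the value $\sigma_G(x_i,x_l)$ is $\eta\eps/2$ if $il$ is an edge and $\eta\eps/4$ otherwise.

Let $\rho_G=\rho+(1-t)\sigma_0+t\sigma_G$. Choose $\lambda_G\in[\frac1j,j]$ and an isometric embedding $\iota_G$ of $(M,\lambda_G\rho_G)$ into $\CC_n$. Put $\omega=t\eta\eps/(20j)$. Partition $\CC_n$ into $N(\CC_n,\omega)$ sets of diameter at most $\omega$, and partition $[\frac1j,j]$ into $O(1/\eps)$ intervals of length at most $\omega/((1+\eta)\diam M)$. For each graph $G$, record the interval containing $\lambda_G$ and the sets containing $\iota_G(x_1),\dots,\iota_G(x_m)$.

If $G$ and $H$ have the same record, then for all $i,l$ we have
\[\frac tj\,|\sigma_G(x_i,x_l)-\sigma_H(x_i,x_l)|\le\lambda_G|\rho_G(x_i,x_l)-\rho_H(x_i,x_l)|\le3\omega<\frac tj\cdot\frac{\eta\eps}4,\]
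and so $G=H$. Counting the records with the help of \eqref{entropy}, we obtain
\[2^{m(m-1)/2}\le\frac{C'}\eps\exp(C'm\eps^{-q/2}),\]
where $C'$ does not depend on $\eps$. Thus $N(M,2\eps)\le m=O(\eps^{-q/2})$, contrary to the assumption.
\end{proof}

We turn to large distances. An optimal operator need no longer be close to the identity a priori, and we shall control it by using many random subspaces. For an $n\times n$ matrix $A$, let $\|A\|_2=(\frac1n\tr A^TA)^{1/2}$ be its normalized Hilbert--Schmidt norm.

\begin{lemma}\label{lemrandom}
For every $\gamma\in(0,\frac16)$ there is $C$ with the following property. If $k\ge1$, $n\ge Ck$ and $N=n^4$, then there are linear isometric embeddings $J_1,\dots,J_N:\R^k\to\R^n$ such that, with $P_a=I-J_aJ_a^T$,
\begin{enumerate}
\item[(i)] $\|J_b^TJ_a\|\le\gamma$ for all $a\ne b$;
\item[(ii)] if $\|T\|\le1$, then $\max_{b\ne a}\|J_b^TTJ_a\|\le\gamma$ for all but at most $\gamma N$ indices $a$;
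\item[(iii)] if $\tr A=0$ and $v,w\in\R^k$, then
\[\Bigl|\frac1N\sum_a\langle AJ_av,J_aw\rangle\Bigr|\le\gamma\|A\|_2|v||w|,\qquad\frac1N\sum_a|P_aAJ_av|\ge\frac13\|A\|_2|v|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the embeddings independently and uniformly at random. We show that each property holds with probability close to $1$ if $C$ is large.

A uniform unit vector $\theta\in\R^n$ satisfies $\mathbb P(|\langle\theta,y\rangle|>s)\le2e^{-ns^2/2}$ for $|y|\le1$. The norm of a $k\times k$ matrix is at most twice the maximum of its bilinear form on a $\frac14$-net of the sphere, and there is such a net with at most $9^k$ points. Hence, for a fixed $T$ with $\|T\|\le1$ and for $a\ne b$,
\[\mathbb P\bigl(\|J_b^TTJ_a\|>\gamma/2\bigr)\le2\cdot81^ke^{-n\gamma^2/32}\le p:=e^{-n\gamma^2/64}.\]
This bound also holds conditionally on either one of $J_a$ and $J_b$. Taking $T=I$ and a union bound gives (i).

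For a fixed $T$, join $a\neq b$ by an edge if $\|J_b^TTJ_a\|$ or $\|J_a^TTJ_b\|$ exceeds $\gamma/2$. If this graph has more than $\gamma N$ non-isolated vertices, then it contains a forest with $n^2$ edges, as $\gamma N/2\ge n^2$. Removing leaves one at a time, we see that a given forest of this size is present with probability at most $(2p)^{n^2}$. There are at most $N^{2n^2}$ such forests, and the operator unit ball has a $\frac\gamma2$-net of size at most $(5/\gamma)^{n^2}$. So (ii) fails with probability at most $(10pN^2/\gamma)^{n^2}$, which is small.

For (iii), fix $A,v,w$ with $\tr A=0$ and $\|A\|_2=|v|=|w|=1$. By rotation invariance, $\mathbb E\langle AJ_av,J_aw\rangle=\langle v,w\rangle\tr A/n=0$. The vector $\theta=J_av$ is uniform on the sphere, so
\[\mathbb E|A\theta|^2=1,\qquad\mathbb E|A\theta|^4\le3,\qquad\mathbb E\langle A\theta,\theta\rangle^2\le2/n.\]
H\"older's inequality gives $\mathbb E|A\theta|\ge1/\sqrt3$. Given $\theta$, the range of $J_a$ meets $\theta^\perp$ in a uniformly random subspace of dimension $k-1$. Hence $\mathbb E|(I-P_a)A\theta|^2\le(k+2)/n$, and so $\mathbb E|P_aA\theta|\ge\frac12$.

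The summands in (iii) are bounded by $\sqrt n$ in absolute value. By Hoeffding's inequality, each of the two averages differs from its mean by more than $\gamma/2$ with probability at most $2\exp(-\gamma^2n^3/8)$. The summands are also $\sqrt n$-Lipschitz in each of $A$, $v$ and $w$. A union bound over nets of mesh $\gamma/(6\sqrt n)$, which involve at most $(13\sqrt n/\gamma)^{n^2+2k}$ triples, proves (iii).
\end{proof}

The last lemma shows that, by passing to a proportionally larger dimension, we can turn a given position of a whole family of bodies into an optimal one.

\begin{lemma}\label{lemlift}
For every $R\ge1$ there is $C(R)$ with the following property. If $n\ge C(R)k$, then to each symmetric convex body $L$ with $\B_k\subseteq L\subseteq R\B_k$ one can assign a symmetric convex body $K(L)\subseteq\R^n$ so that
\[d_{BM}(K(L),K(L'))=r(L,L')\,r(L',L)\]
whenever both factors on the right are at least $1$.
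\end{lemma}

\begin{proof}
Put
\[c=\frac1{12R},\qquad\delta=\frac{c^2}{16R^2},\qquad\alpha=\frac{c\delta^2}{2R^4},\qquad\gamma=\frac{\alpha\delta}{12R}.\]
Take the embeddings from Lemma \ref{lemrandom} and define
\[K(L)=\conv(\delta\B_n\cup J_1L\cup\dots\cup J_NL).\]
Write $K=K(L)$, $K'=K(L')$, $r=r(L,L')$ and $r'=r(L',L)$, so that $1\le r,r'\le R$. Clearly $K'\subseteq rK$ and $K\subseteq r'K'$, whence $d_{BM}(K,K')\le rr'$.

For the converse, let $T$ be invertible, normalized so that $\|T\|=1$. Put $t=r(K,TK')$ and $t'=r(K',T^{-1}K)$, and suppose that $tt'<rr'$. Write $T=\tau I+A$ and $T^{-1}=\tau'I+A'$, where $\tr A=\tr A'=0$. We claim that
\begin{equation}\label{trace}
t\ge r\bigl(|\tau|+c\|A\|_2\bigr),\qquad t'\ge r'\bigl(|\tau'|+c\|A'\|_2\bigr).
\end{equation}

Choose $v\in L'$ and $w$ in the polar body $L^\circ$ with $\langle v,w\rangle=r$. Then $|w|\le1$ and $|v|\ge r$. Let $\xi_a$ be a unit vector in the range of $P_a$ with $\langle AJ_av,\xi_a\rangle=|P_aAJ_av|$, and put $\varphi_a=\pm J_aw+\xi_a/(2R)$, with the sign of $\tau$. As a functional, $\varphi_a$ is at most $2\delta$ on $\delta\B_n$ and at most $1$ on $J_aL$. By (i), it is at most $R\gamma+\frac12\le1$ on $J_bL$ for $b\ne a$. Thus $\varphi_a\in K^\circ$, and
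\[t\ge\langle TJ_av,\varphi_a\rangle=|\tau|r\pm\langle AJ_av,J_aw\rangle+\frac{|P_aAJ_av|}{2R}.\]
Averaging over $a$ and using (iii), we get $t\ge|\tau|r+(\frac1{6R}-\gamma)|v|\|A\|_2$. This gives the first inequality in \eqref{trace}. The second follows by symmetry.

Taking the trace of $TT^{-1}$ yields $1\le|\tau\tau'|+\|A\|_2\|A'\|_2$. If $\|A\|_2\le c|\tau|$, then \eqref{trace} implies
\[tt'\ge rr'\bigl(|\tau\tau'|+c|\tau|\|A'\|_2\bigr)\ge rr',\]
contrary to our assumption. Hence $\|A\|_2>c|\tau|$, and so $\|A\|_2\ge\frac c2\|T\|_2$.

Both $K$ and $K'$ lie between $\delta\B_n$ and $R\B_n$. Therefore
\[\|T^{-1}\|=\|T\|\|T^{-1}\|\le(R/\delta)^2tt'\le R^4/\delta^2.\]
Since $\|T\|_2\|T^{-1}\|_2\ge1$, it follows that $\|A\|_2\ge\alpha$.

Fix a unit vector $e\in\R^k$. The numbers $\beta_a=|P_aTJ_ae|=|P_aAJ_ae|$ are at most $1$, and by (iii) their average is at least $\|A\|_2/3$. As $\gamma\le\|A\|_2/12$, some index $a$ that is not exceptional in (ii) satisfies $\beta_a\ge\|A\|_2/4$. Let $\xi=P_aTJ_ae/\beta_a$. This is a unit vector with $J_a^T\xi=0$, and for $b\ne a$ properties (i) and (ii) give
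\[|J_b^T\xi|\le\frac{2\gamma}{\beta_a}\le\frac{8\gamma}\alpha\le\frac\delta R.\]
Thus $\xi/\delta\in K^\circ$. Since $J_ae\in K'$, we get $t\ge\beta_a/\delta\ge c\|T\|_2/(8\delta)$. By \eqref{trace} we also have $t'\ge c\|T^{-1}\|_2$. Hence $tt'\ge c^2/(8\delta)=2R^2>rr'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unscaled}]
Assume (i). The box dimension is a bi-Lipschitz invariant, so it is enough to embed $(M,\rho)$. Fix an integer $n_0>2\,\bdim M+1$. By Lemmas \ref{lemrigid}, \ref{lemwhitney} and \ref{lemholder}, for a large integer $p$ there are symmetric bodies $K_x\subseteq\R^{n_0}$ with $r(K_x,K_y)=e^{\rho(x,y)/(2p)}$ for all $x,y\in M$. In the space of symmetric tensors of order $p$ over $\R^{n_0}$, consider the convex bodies
\[L_x=\conv\{\pm z^{\otimes p}:z\in K_x\}.\]
An inclusion $K_y\subseteq rK_x$ implies $L_y\subseteq r^pL_x$. The converse holds as well, because the support functions satisfy $h_{L_x}(u^{\otimes p})=h_{K_x}(u)^p$. So $r(L_x,L_y)=e^{\rho(x,y)/2}$. Since $M$ is bounded, after a common dilation all the $L_x$ lie between $\B_k$ and $R\B_k$ for some $k$ and $R$. By Lemma \ref{lemlift}, the map $x\mapsto K(L_x)$ is an isometric embedding into $\BM_n$ for every $n\ge C(R)k$.

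If (i) fails, then the assumption of Theorem \ref{main}(b) holds for every $n$. All the sets $\Sigma_{n,j}$ from its proof are therefore nowhere dense. By Baire's theorem some $\sigma\in\Sigma$ lies in none of them, and the metric $\rho+\sigma$ violates (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
There are $2^{m(m-1)/2}$ metrics on $\{1,\dots,m\}$ with non-zero distances in $\{\eps/2,\eps\}$. Suppose that all of them embed into $\BM_n$, and partition $\BM_n$ into $N(\BM_n,\eps/5)$ sets of diameter at most $\eps/5$. The list of sets containing the $m$ image points determines the metric. Hence
\[m_n(\eps)\le1+2\log_2N(\BM_n,\eps/5).\]
The upper bound in (a) now follows from \eqref{entropy}. The one in (b) follows from Pisier's theorem \cite{pisier} that $\log\log N(\BM_n,\eps)=O(n)$ for every fixed $\eps>0$.

For the lower bounds, let $(M,\rho)$ have $m$ points and diameter at most $\eps$. Place the points $z_x$ on a grid in $[\frac13,\frac23]^q$ with spacing at least $\frac13m^{-1/q}$, and take $\lambda_0$ from Lemma \ref{lemrigid} with $\U=\BM_n$. Lemma \ref{lemwhitney} applies to $\rho/\lambda_0$ as soon as $9\eps m^{2/q}\le c_n\lambda_0$. This proves (a).

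For (b), let $R=e^{\eps/2}$ and $k=\lfloor n/C(R)\rfloor$. If $m\le e^{k/(4R^2)}$, a random choice gives unit vectors $\theta_z\in\R^k$, $z\in M$, whose pairwise inner products are at most $1/R$ in absolute value. Put
\[L_x=\conv\bigl(\B_k\cup\{\pm e^{\rho(x,z)/2}\theta_z:z\in M\}\bigr).\]
Then $\B_k\subseteq L_x\subseteq R\B_k$, and $L_y\subseteq e^{\rho(x,y)/2}L_x$ by the triangle inequality. In the direction $\theta_x$, the support functions of $L_x$ and $L_y$ equal $1$ and $e^{\rho(x,y)/2}$ respectively. So $r(L_x,L_y)=e^{\rho(x,y)/2}$, and Lemma \ref{lemlift} completes the proof.
\end{proof}

We end this section with two comments on the optimality of Theorem \ref{main}.

\begin{remark}
The strict inequality in part (a) is needed, even for countable spaces. Let $M\subseteq c_0$ consist of $0$ and the vectors $(\log(j+1)/j)^{2/q}e_j$ for $j\ge1$. Then $N(M,\eps)$ has order $\eps^{-q/2}\log(1/\eps)$. So $M$ has box dimension exactly $\frac{n-1}{2}$, and part (b) applies to it.

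The perturbation of the metric in part (b) is needed too, since some natural spaces of infinite dimension do embed. One is $\F$. Another is the space of all non-empty compact convex sets $D\subseteq\B_n$ with the Hausdorff distance. Indeed, the function $\dist(\cdot,D)$ has a $1$-Lipschitz gradient on $\{|z|\ge2\}$. As in Dudley's argument \cite{dudley}, following a normal ray outwards shows that
\[\sup_{z\in\R^n}|\dist(z,D)-\dist(z,D')|=d_H(D,D')\]
is attained on the boundary of $[-2,2]^n$. Restrict $\dist(\cdot,D)$ to the $2n$ facet hyperplanes of this cube. Multiply the restrictions by fixed smooth cut-off functions with values in $[0,1]$, equal to $1$ on the facets, and move the products into disjoint subcubes of $Q$. After rescaling, this is an isometric embedding into $\F$, and hence into $\BM_n$.
\end{remark}

\section{Concluding remarks}

Theorem \ref{main} does not decide the case in which $\bdim M=\frac{n-1}{2}$ and $\eps^{\frac{n-1}{2}}N(M,\eps)$ stays bounded. For instance, consider the least $n$ such that $\BM_n$ contains a rescaled copy of every metric space bi-Lipschitz equivalent to the cube $[0,1]^k$. Our results show that it is $2k+1$ or $2k+2$, and we do not know which. For smooth Riemannian metrics the counting argument does not apply, and a smaller dimension may suffice.

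In Theorem \ref{finite} one of the two parameters is held fixed. It would be interesting to understand $m_n(\eps)$ when both vary, especially when $\eps$ is close to the diameter of $\BM_n$, which is $\log n-O(1)$. Does $\BM_n$ contain every metric space with $m$ points and diameter at most $\log n-C$, for a constant $C$ depending only on $m$?

\end{document}
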